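\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\tg}{\tilde g}
\newcommand{\type}{\mathrm{type}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[A $g$-theorem for almost Gorenstein* complexes]{A criterion and a $g$-theorem for almost Gorenstein* simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial complex is almost Gorenstein* if its Stanley--Reisner ring is almost Gorenstein with $a$-invariant zero. Matsuoka and Murai characterized these complexes in dimension at most $2$. We give a criterion, in terms of local homology at the ridges, which is valid in every dimension and characteristic. We then use it to extend the $g$-theorem in characteristic $2$ from homology spheres to almost Gorenstein* complexes: their $h$-vectors obey Macaulay-type inequalities in which the singularities appear as correction terms. These inequalities characterize the $h$-vectors in dimension at most $3$, and are sufficient up to a term of lower order in every dimension. As consequences, we find all linear inequalities among the face numbers and an asymptotically sharp upper bound for the Cohen--Macaulay type.
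\end{abstract}

\maketitle

\section{Introduction}

This paper is about the structure and the face numbers of simplicial complexes with almost Gorenstein Stanley--Reisner rings. Let $K$ be an infinite field, and let $R$ be a Cohen--Macaulay (CM) standard graded $K$-algebra with canonical module $\omega_R$ and $a$-invariant $a$. One calls $R$ {\em almost Gorenstein} if there is an exact sequence of graded modules
$$0 \longrightarrow R \longrightarrow \omega_R(-a) \longrightarrow C \longrightarrow 0$$
in which $C$ has as many minimal generators as its multiplicity. The notion originates in dimension one \cite{BF,GMP}, and this definition is due to Goto, Takahashi and Taniguchi \cite{GTT}.

We begin with some terminology. Let $\Delta$ be a simplicial complex on $[n]$ of dimension $d-1\geq 1$, and let $K[\Delta]$ be its Stanley--Reisner ring, a quotient of $S=K[x_1,\dots,x_n]$. A {\em ridge} is a face $\rho$ with $d-1$ elements, and $\deg\rho$ is the number of facets containing it. We write $\cost_\Delta(\tau)$ for the complex of faces not containing $\tau$. Following Matsuoka and Murai \cite{MM}, we call $\Delta$ {\em almost Gorenstein*} if $K[\Delta]$ is almost Gorenstein and $H_{d-1}(\Delta)\neq 0$, where homology has coefficients in $K$. They proved that such a complex is {\em uniformly CM}. By \cite[Theorem 1.1]{MM}, this means that $\Delta$ is CM and carries a $(d-1)$-cycle $\mu=\sum_F\mu_F F$ with $\mu_F\ne 0$ for every facet $F$. We call such a cycle {\em full}.

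Two theorems dominate the theory of Gorenstein* complexes. The first is the criterion of Hochster and Stanley \cite[II, Theorem 5.1]{St}, by which they are the uniformly CM complexes whose ridges all have degree $2$. The second is the $g$-theorem, which describes their face numbers. For almost Gorenstein* complexes, a criterion was found in \cite{MM} for $\dim\Delta\leq2$. Our aim is to extend both theorems in all dimensions.

For a face $\tau$, let $Z(\tau)=H_{d-1}(\Delta,\cost_\Delta(\tau))$, with $Z(\emptyset)=H_{d-1}(\Delta)$. Its elements, the {\em local cycles} at $\tau$, are the chains supported on the facets containing $\tau$ whose boundary vanishes on every ridge containing $\tau$. For $\tau\subset\rho$, discarding the facets which do not contain $\rho$ gives a map $Z(\tau)\to Z(\rho)$. For a ridge $\rho$, let $Z_j(\rho)$ be the sum of the images of these maps over all $\tau\subset\rho$ with $\#\tau\leq j$, and put $r_j(\rho)=\dim_K Z_j(\rho)$.

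\begin{theorem}\label{main1}
Let $\Delta$ be a uniformly CM complex of dimension $d-1\geq1$ with a full cycle $\mu$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Delta$ is almost Gorenstein*.
\item[(ii)] $r_j(\rho)+r_{d-2-j}(\rho)=\deg\rho$ for every ridge $\rho$ and $0\leq j\leq d-2$.
\item[(iii)] If $\sigma\cup\tau\in\Delta$ and $\#\sigma+\#\tau\leq d-2$, then $\sum_F y_Fz_F\mu_F^{-1}F$ lies in $Z(\sigma\cup\tau)$ for all $y\in Z(\sigma)$ and $z\in Z(\tau)$.
\end{itemize}
\end{theorem}

Condition (iii) says that elements of low degree in the canonical module can be multiplied. This is what gives us access to the face numbers. Write the Hilbert series of $K[\Delta]$ as $h(t)/(1-t)^d$, so that the coefficients of $h(t)$ form the $h$-vector $(h_0,\dots,h_d)$. There are unique rational numbers $\tg_j$ and $p_j$ such that
\begin{equation}\label{expand}
h(t)=\sum_{0\leq j\leq d/2}\tg_j\sum_{i=j}^{d-j}t^i
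\;+\sum_{0\leq j<d/2}p_j\Big(t^{j+1}+\sum_{i=j+1}^{d-j}t^i\Big).
\end{equation}
Here $\tg_0=1$, and we set $\tg_j=0$ for $j>d/2$. For a Gorenstein* complex all $p_j$ vanish and $\tg$ is the usual $g$-vector. Let $b^{\langle j\rangle}$ denote Macaulay's bound, the largest possible $\dim_K B_{j+1}$ for a standard graded algebra $B$ with $\dim_KB_j=b$ (see \cite[\S4.2]{BH}). Our main result is the following.

\begin{theorem}\label{main2}
Let $\Delta$ be a $(d-1)$-dimensional almost Gorenstein* complex over a field of characteristic $2$. Then all $\tg_j$ and $p_j$ are non-negative integers, and
\begin{equation}\label{ineq}
\tg_{j+1}+2p_j\leq \tg_j^{\langle j\rangle}\qquad\text{for }1\leq j<d/2.
\end{equation}
\end{theorem}

The next theorem is a converse, exact when $d\leq4$. Its error term $3\tg_j$ is of lower order, because $b^{\langle j\rangle}$ grows like $b^{1+1/j}$.

\begin{theorem}\label{main3}
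Let $d\geq2$. Let $\tg_0=1,\tg_1,\dots,\tg_{\lfloor d/2\rfloor}$ and $p_0,\dots,p_{\lceil d/2\rceil-1}$ be non-negative integers satisfying \eqref{ineq}. Assume either that
\begin{itemize}
\item[(i)] $\tg_{j+1}+2p_j\leq\tg_j^{\langle j\rangle}-3\tg_j$ for each $j\geq1$ with $p_j>0$, or that
\item[(ii)] $d\leq4$.
\end{itemize}
Then \eqref{expand} is the $h$-polynomial of a $(d-1)$-dimensional complex which is almost Gorenstein* in every characteristic.
\end{theorem}

\begin{corollary}\label{cor}
Fix $d\geq2$ and assume that $K$ has characteristic $2$.
\begin{itemize}
\item[(i)] The closed convex hull of the $h$-vectors of $(d-1)$-dimensional almost Gorenstein* complexes is the simplicial cone given by $\tg_0=1$, $\tg_j\geq0$ and $p_j\geq0$.
\item[(ii)] If such a complex has $n$ vertices, its Cohen--Macaulay type is at most
$$1+\binom{n-\lfloor d/2\rfloor-2}{\lceil d/2\rceil}.$$
The ratio of the maximal type to this bound tends to $1$ as $n\to\infty$.
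\end{itemize}
\end{corollary}

When all $p_j$ vanish, Theorems \ref{main2} and \ref{main3} reduce to the $g$-theorem for homology spheres in characteristic $2$. That theorem is due to Billera--Lee \cite{BL} and Stanley \cite{St1} for polytopes, and to Adiprasito \cite{Ad} and Papadakis--Petrotou \cite{PP} for spheres. Its known extensions to cycles and doubly CM complexes \cite{APP,LS} concern Gorenstein or level algebras. An almost Gorenstein* complex is level only if it is Gorenstein*, and $h_j-h_{j-1}$ can be negative for $j\leq d/2$ (Example \ref{ex1}). Earlier results on $h$-vectors in our setting are the partial sum inequalities of \cite{MM}, which amount to $p_j\geq0$, and the study of almost Gorenstein graded rings in \cite{Hi}.

The shape of \eqref{ineq}, and the use of a socle to prove it, are modelled on the work of Novik--Swartz \cite{NS} and Murai--Nevo \cite{MN} on manifolds, where Betti numbers play the role of the $p_j$. Our Lefschetz argument uses the differential method of \cite{PP}, in the form given by Karu and Xiao \cite{KX}. Related results for canonical modules embedded in the ring as Frobenius-compatible ideals are in \cite{AKOPP}. Here the ring embeds in its canonical module instead, and Theorem \ref{main1} supplies the missing products.

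Two limitations should be stated. We do not know whether the error term in Theorem \ref{main3} can be removed for $d\geq5$, and we prove Theorem \ref{main2} only in characteristic $2$.

\section{Local cycles and the almost Gorenstein* property}

The goal of this section is Theorem \ref{main1}. We first set up a concrete model of the canonical module. Put $\mm=(x_1,\dots,x_n)$. For $G\subset[n]$, put $x_G=\prod_{v\in G}x_v$ and $K[G]=S/(x_v:v\notin G)$.

Let $\Gamma$ be a pure complex whose facets have $e\geq1$ elements, and let $P(\Gamma)=\bigoplus_G K[G]$, the sum over its facets. For $u\in P(\Gamma)$ and a face $\rho$ with $e-1$ elements, define
$$(\partial u)_\rho=\sum_{G\supset\rho}\varepsilon(G,\rho)\,u_G|_\rho\in K[\rho],$$
where $\varepsilon(G,\rho)$ is the sign in the simplicial boundary map. The kernel $\Omega(\Gamma)$ of $\partial$ is a multigraded $K[\Gamma]$-module. Its component of degree $\aaa$ consists of the elements $x^\aaa z=(z_Gx^\aaa)_G$, where $z$ is a local cycle at $\supp(\aaa)$. Hence \cite[Theorem 4]{Gr} takes the following form (see also \cite[Lemma 2.1]{MM}).

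\begin{lemma}[Gr\"abe]
If $\Gamma$ is CM, then $\Omega(\Gamma)$ is the graded canonical module of $K[\Gamma]$.
\end{lemma}

Let $\theta_i=\sum_v c_{iv}x_v$, for $1\leq i\leq e$, be a linear system of parameters of $K[\Gamma]$, and put $T=K[\theta_1,\dots,\theta_e]$. For each facet $G$ the minor $[G]=\det(c_{iv})_{v\in G}$ is non-zero, and we identify $K[G]$ with $T$ through the isomorphism $T\to K[G]$. For $u\in\Omega(\Gamma)$, define
$$\int_\Gamma u=\sum_G\frac{u_G}{[G]\,x_G}$$
in the fraction field of $T$. This is Brion's integration map \cite{Br}. The usual proof that it has no poles works for local cycles.

\begin{lemma}\label{int}
The map $\int_\Gamma$ is a $T$-linear map $\Omega(\Gamma)\to T$ of degree $-e$. In particular, it vanishes in degrees less than $e$.
\end{lemma}

\begin{proof}
Only the absence of poles needs proof. The summand of $G$ has at most simple poles, along the hyperplanes $x_v=0$ with $v\in G$. Let $\rho=G\setminus\{v\}$. Cramer's rule gives $[G]x_v=\varepsilon(G,\rho)L_\rho$, where the linear form $L_\rho\in T$ depends only on $\rho$. The induced identification $T/(L_\rho)=K[\rho]$ is also independent of $G$. So the residues along $L_\rho=0$ of the summands with $G\supset\rho$ add up to $(\partial u)_\rho/x_\rho=0$.
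\end{proof}

Now let $\Delta$ be uniformly CM with a full cycle $\mu$, and put $\omega=\Omega(\Delta)$. The map $f\mapsto f\mu$ embeds $K[\Delta]$ in $\omega$. Let $C=\omega/S\mu$. By \cite[\S2]{MM}, $C$ is zero or CM of dimension $d-1$, with Hilbert series $\eta(t)/(1-t)^{d-1}$, where
$$\eta(t)=\sum_{i=0}^{d-1}\eta_it^i=\frac{t^dh(1/t)-h(t)}{1-t}.$$
We put $\eta_i=h_i=0$ for $i<0$. Substituting \eqref{expand}, one finds
\begin{equation}\label{convert}
\begin{aligned}
\eta(t)&=\sum_{0\leq j<d/2}p_j\,(t^j+t^{d-1-j}),\\
\tg_j&=h_j-h_{j-1}-2\eta_{j-1}+\eta_{j-2}\qquad(0\leq j\leq d/2).
\end{aligned}
\end{equation}
These formulas also show that the $d+1$ polynomials used in \eqref{expand} are linearly independent, which justifies that expansion.

Let $\Gamma$ be the $(d-2)$-skeleton of $\Delta$. Since $C_\aaa=0$ when $\supp(\aaa)$ is a facet, $C$ is a $K[\Gamma]$-module. Let $\Theta$ be a linear system of parameters of $K[\Gamma]$ and $T=K[\Theta]$. Then $C$ is a free $T$-module with $\eta_i$ basis elements of degree $i$. As an $S$-module it has $\type(\Delta)-1$ minimal generators, whichever $\mu$ is chosen. Therefore (cf.\ \cite[Lemma 3.1]{MM})
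\begin{equation}\label{ulrich}
\Delta\text{ is almost Gorenstein*}\iff \type(\Delta)-1=\eta(1)\iff\mm C=\Theta C.
\end{equation}
In particular, the property depends on $K$ only through its characteristic.

Let $C_{\leq j}$ be the sum of the components of $C$ of degree at most $j$.

\begin{lemma}\label{rank}
We have $\sum_\rho(\deg\rho-2)=\eta(1)$ and
\begin{equation}\label{rk}
\sum_\rho\big(r_j(\rho)-1\big)\geq\eta_0+\dots+\eta_j\qquad(0\leq j\leq d-2),
\end{equation}
where $\rho$ runs over the ridges. Moreover, the following are equivalent: $\Delta$ is almost Gorenstein*; $SC_{\leq j}=TC_{\leq j}$ for all $j$; all the inequalities \eqref{rk} are equalities.
\end{lemma}

\begin{proof}
If $\supp(\aaa)$ is a ridge $\rho$, the component of $SC_{\leq j}$ of degree $\aaa$ is $Z_j(\rho)$ modulo the restriction of $\mu$. Smaller supports do not contribute to the rank over $T$. So $SC_{\leq j}$ has rank $\sum_\rho(r_j(\rho)-1)$. In the same way $C$ has rank $\sum_\rho(\deg\rho-2)$, because $\dim_KZ(\rho)=\deg\rho-1$.

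The submodule $TC_{\leq j}\subset SC_{\leq j}$ is a direct summand of the free $T$-module $C$, of rank $\eta_0+\dots+\eta_j$. This proves \eqref{rk}, with equality if and only if $SC_{\leq j}=TC_{\leq j}$. For $j\geq d-1$ both modules equal $C$. Finally, $SC_{\leq j}=TC_{\leq j}$ for all $j$ if and only if $S_1C_j=T_1C_j$ for all $j$, that is, $\mm C=\Theta C$.
\end{proof}

For $u,w\in\omega$, define $u\circ w=(u_Fw_F\mu_F^{-1})_F\in P(\Delta)$. By considering multihomogeneous elements, we see that condition (iii) of Theorem \ref{main1} is equivalent to
\begin{equation}\label{product}
\omega_i\circ\omega_j\subset\omega\qquad\text{whenever }i+j\leq d-2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
(i) $\Rightarrow$ (iii). Put $\langle u,w\rangle=\partial(u\circ w)$. It lies in $\Omega(\Gamma)$ since $\partial^2=0$. This pairing is symmetric and $S$-bilinear, and $\langle u,\mu\rangle=\partial u=0$. Hence it descends to a pairing $C\times C\to\Omega(\Gamma)$.

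Let $u\in C_i$ and $w\in C_j$ with $i+j\leq d-2$, and let $\rho$ be a ridge. By Lemma \ref{rank}, $x_\rho w=\sum_k f_kw_k$ with $f_k\in T$ and $w_k\in C_{\leq j}$. The facets of $\Gamma$ have $d-1>i+j$ elements, so Lemma \ref{int} gives
$$\frac{\langle u,w\rangle_\rho}{[\rho]}=\int_\Gamma x_\rho\langle u,w\rangle=\sum_kf_k\int_\Gamma\langle u,w_k\rangle=0.$$
Thus $\langle u,w\rangle=0$, which is \eqref{product}.

(iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). On the space of chains supported on the facets containing a ridge $\rho$, the bilinear form $\sum_{F\supset\rho}\varepsilon(F,\rho)y_Fz_F\mu_F^{-1}$ is non-degenerate. Condition (iii) makes $Z_j(\rho)$ and $Z_{d-2-j}(\rho)$ orthogonal. So each of (ii) and (iii) implies
\begin{equation}\label{weak}
r_j(\rho)+r_{d-2-j}(\rho)\leq\deg\rho
\end{equation}
for all $\rho$ and $j$. On the other hand, Lemma \ref{rank} and the symmetry $\eta_i=\eta_{d-1-i}$ give
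$$\sum_\rho\big(r_j(\rho)+r_{d-2-j}(\rho)-2\big)\geq\sum_{i\leq j}\eta_i+\sum_{i>j}\eta_i=\sum_\rho(\deg\rho-2).$$
Hence equality holds throughout \eqref{weak} and \eqref{rk}. This yields both (ii) and (i).
\end{proof}

\section{The $h$-vectors of almost Gorenstein* complexes}

Throughout this section, $\Delta$ is almost Gorenstein* in characteristic $2$. We may take $K=\FF_2(c_{iv}:0\leq i\leq d,\ v\in[n])$ with indeterminates $c_{iv}$. Put $\theta_i=\sum_vc_{iv}x_v$ for $0\leq i\leq d$.

\subsection{A Lefschetz property of the canonical module}

Each $Z(\tau)$ is defined over $\FF_2$, so it has a basis of chains with coefficients $0$ and $1$. By \cite[Theorem 1.2]{MM}, $\Delta$ is obtained by gluing, along ridges, almost Gorenstein* complexes with one-dimensional top homology. A full cycle of such a piece is a multiple of the sum of its facets. Hence the sum of all facets of $\Delta$ is a cycle, and we take it as $\mu$. Then $u\circ w$ is the componentwise product $uw$ in $P(\Delta)$.

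Every $u\in\omega_j$ can be written as $u=\sum_kb_kx^{\aaa_k}z_k$, where $b_k\in K$ and $z_k\in Z(\supp(\aaa_k))$ has coefficients in $\FF_2$. Then
\begin{equation}\label{square}
u^2=\sum_kb_k^2\,x^{2\aaa_k}z_k\in\omega .
\end{equation}
We integrate with respect to $\theta_1,\dots,\theta_d$. For a sequence $I=(v_1,\dots,v_d)$ of vertices, possibly with repetitions, put
$$x_I=x_{v_1}\cdots x_{v_d},\qquad D_I=\frac{\partial}{\partial c_{1v_1}}\cdots\frac{\partial}{\partial c_{dv_d}}.$$

\begin{lemma}\label{diff}
Let $u\in\omega_j$ with $2j\leq d$. If $f$ and $g$ are monomials with $\deg g=d-2j$ and $x_Ig=f^2$, then
$$D_I\int_\Delta gu^2=\Big(\int_\Delta fu\Big)^2.$$
\end{lemma}

\begin{proof}
We use the following identity, conjectured in \cite{PP} and proved in \cite[Theorem 4.1]{KX}. Let $\Pi$ be a $(d-1)$-dimensional pseudomanifold with fundamental cycle $\mu_\Pi$, and put $W_\Pi(g')=\int_\Pi g'\mu_\Pi$. If $f',g'$ are monomials of degree $d$ with $x_Ig'=(f')^2$, then $D_IW_\Pi(g')=W_\Pi(f')^2$. (Both sides vanish if $f'$ involves a vertex outside $\Pi$.)

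The operator $D_I$ commutes with multiplication by squares. So by \eqref{square} we may assume that $u=x^\aaa z$, where $z$ has coefficients in $\FF_2$. Add a new vertex $w$, with new indeterminates $c_{iw}$, and let $\Pi_F$ be the boundary of the simplex $F\cup\{w\}$. The chain $\sum_Fz_F\mu_{\Pi_F}$ is the sum of $z$ and the cone over $\partial z$ with apex $w$. No facet of this cone contains $\supp(\aaa)$. Hence
$$\int_\Delta gu^2=\sum_Fz_FW_{\Pi_F}(gx^{2\aaa}),\qquad\int_\Delta fu=\sum_Fz_FW_{\Pi_F}(fx^\aaa).$$
Now apply the identity to each $\Pi_F$, and use that squaring is additive.
\end{proof}

\begin{proposition}\label{lefschetz}
Let $\overline\omega=\omega/(\theta_1,\dots,\theta_d)\omega$. If $2j\leq d-2$, then multiplication by $\theta_0$ is injective from $\overline\omega_j$ to $\overline\omega_{j+1}$.
\end{proposition}

\begin{proof}
Suppose that $\theta_0u=\sum_{i=1}^d\theta_iw_i$ with $u,w_i\in\omega_j$. By \eqref{product}, each $uw_i$ lies in $\omega$. So for a monomial $g$ of degree $d-2j-1$, Lemma \ref{int} gives
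$$\sum_vc_{0v}\int_\Delta x_vgu^2=\int_\Delta\theta_0gu^2=\sum_{i=1}^d\theta_i\int_\Delta guw_i=0.$$
By \eqref{square}, each integral on the left is a sum of squares multiplied by elements not involving any $c_{0w}$. It is therefore killed by every $\partial/\partial c_{0w}$. Differentiating the equation with respect to $c_{0v}$, we get $\int_\Delta x_vgu^2=0$. Thus $\int_\Delta g'u^2=0$ for all monomials $g'$ of degree $d-2j$.

For any monomial $f$ of degree $d-j$, we can factor $f^2$ as $x_Ig'$ with $\deg g'=d-2j$. Lemma \ref{diff} then gives $\int_\Delta fu=0$. Up to a shift, $\overline\omega$ is the canonical module of the Artinian ring $A=K[\Delta]/(\theta_1,\dots,\theta_d)$, so the pairing $A_{d-j}\times\overline\omega_j\to\overline\omega_d\cong K$ is perfect. The functional $\int_\Delta$ is non-zero on $\overline\omega_d$, since $\int_\Delta x_F\mu=1/[F]$ for a facet $F$. Hence $u$ is zero in $\overline\omega$.
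\end{proof}

\subsection{Proof of the inequalities}

We now compare the Koszul homology of $K[\Delta]$, $\omega$ and $C$.

\begin{proof}[Proof of Theorem \ref{main2}]
The sum of the facets is a cycle, so every ridge has even degree. By Lemma \ref{rank}, $\eta(1)$ is even. Since the $\eta_i$ are non-negative integers, \eqref{convert} shows that the $p_j$ are too.

Let $R=K[\Delta]$ and $m=\lfloor d/2\rfloor$. Write $H_i(-)$ for Koszul homology with respect to $\theta_0,\dots,\theta_d$. The forms $\theta_1,\dots,\theta_{d-1}$ are a regular sequence on $C$, and by \eqref{ulrich} the quotient $\overline C$ is killed by $\mm$. The remaining two forms act on $\overline C$ as zero, so
$$H_1(C)\cong\overline C(-1)^{2},\qquad H_2(C)\cong\overline C(-2)$$
as $S$-modules. As $\theta_1,\dots,\theta_d$ is a regular sequence on $\omega$, we have $H_2(\omega)=0$ and an exact sequence
$$0\to H_2(C)\to H_1(R)\to H_1(\omega)\to H_1(C)\to H_0(R).$$
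Let $B=H_0(R)$, a standard graded algebra, and let $J\subset B$ be the image of $H_1(C)$. Then $\mm J=0$. Since $R$ is CM,
$$\dim_KB_j=h_j-h_{j-1}+\dim_KH_1(R)_j\geq h_j-h_{j-1}+\eta_{j-2}.$$
Proposition \ref{lefschetz} says that $H_1(\omega)_j=0$ for $j\leq m$. In these degrees the last inequality is an equality, and $\dim_KJ_j=2\eta_{j-1}$. By \eqref{convert},
$$\tg_j=\dim_K(B/J)_j\geq0\qquad(j\leq m).$$

Let $1\leq j<d/2$. The subspace $J_j$ is an ideal of $B$, and Macaulay's bound for $B/J_j$ gives $\dim_KB_{j+1}\leq\tg_j^{\langle j\rangle}$. If $j<m$, then $\dim_KB_{j+1}=\tg_{j+1}+2\eta_j=\tg_{j+1}+2p_j$. If $j=m$, then $d=2m+1$ and $\tg_{m+1}=0$, while
$$\dim_KB_{m+1}\geq h_{m+1}-h_m+\eta_{m-1}=\eta_m=2p_m.$$
In both cases \eqref{ineq} follows.
\end{proof}

\section{Constructions of almost Gorenstein* complexes}

In this section $K$ has any characteristic. We prove Theorem \ref{main3} by creating singularities in the spheres of Billera and Lee. We write $\langle F_1,\dots,F_k\rangle$ for the complex generated by the sets $F_i$, and $\partial G$ for the complex of proper subsets of $G$.

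\subsection{Pinching}

Let $1\leq j<d/2$. Let $F$ be the disjoint union of $G$, $H$ and $\{a,b\}$, where $\#G=j$ and $\#F=d+1$, and put $U=F\setminus G$. Suppose that
\begin{itemize}
\item[(P1)] $U\in\Delta$ and $\lk_\Delta(U)=\partial G$;
\item[(P2)] $G\cup H\in\Delta$;
\item[(P3)] $G\cup\{a\}\notin\Delta$ and $G\cup\{b\}\notin\Delta$.
\end{itemize}
Put $B=\langle F\setminus\{v\}:v\in U\rangle$. We say that $\Delta'=\cost_\Delta(U)\cup B$ is obtained from $\Delta$ by a {\em $j$-pinch}. This is the formula for a bistellar move, applied although $G$ is already a face.

\begin{lemma}\label{pinch}
Suppose that $\Delta$ is almost Gorenstein* and $p_i(\Delta)=0$ for all $i<j$. Then $\Delta'$ is almost Gorenstein*. The pinch raises $p_j$ by $1$ and changes no other coefficient in \eqref{expand}.
\end{lemma}

\begin{proof}
We remove the proper subsets of $F$ containing $U$, and add those containing $G\cup\{a\}$ or $G\cup\{b\}$. So $(1-t)h(t)$ increases by $2t^{j+1}-t^{j+2}-t^{d+1-j}$, which proves the last assertion.

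We next show that $\Delta'$ is uniformly CM. Let $\Delta_0=\cost_\Delta(U)$, and let $B_0=\langle F\setminus\{v\}:v\in G\rangle$ be the star of $U$. The kernel $x_UK[\Delta]$ of $K[\Delta]\to K[\Delta_0]$ is the canonical module of $K[B_0]$. Dualizing into $\omega$ gives an exact sequence
$$0\to N\to\omega\to K[B_0]\to\mathrm{Ext}^1_{K[\Delta]}(K[\Delta_0],\omega)\to0,$$
where $N=(0:_\omega x_U)$, and the higher Ext modules of $K[\Delta_0]$ vanish. A full cycle $\mu$ has degree $0$ and is not in $N$, so it maps to a generator of $K[B_0]$. Hence $\omega=N+S\mu$, and $\Delta_0$ is CM of dimension $d-1$.

By (P2) and (P3), $\Delta_0\cap B$ is the sphere $\partial G*\partial U$ with the simplex $G\cup H$ attached along $\partial G*\langle H\rangle$. It is shellable of dimension $d-2$. Since $\Delta_0$ and $B$ are CM of dimension $d-1$, so is their union $\Delta'$. By (P1), adding a suitable multiple of the boundary of $F$ to $\mu$ cancels the facets of $B_0$. The result is a full cycle $\mu'$ of $\Delta'$ which agrees with $\mu$ on $\Delta_0$.

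It remains to check \eqref{ulrich} for $C'=\Omega(\Delta')/S\mu'$, where $\Theta$ consists of $d-1$ generic linear forms. The module $N=\Omega(\Delta_0)$ lies in both $\omega$ and $\Omega(\Delta')$. We have $C\cong N/(N\cap S\mu)$, and $C''=N/(N\cap S\mu')$ is a submodule of $C'$. Now $N\cap S\mu$ has the basis of all $x^\aaa\mu$ with $\supp(\aaa)\in\Delta_0\setminus B_0$. Similarly, $N\cap S\mu'$ has the basis of all $x^\aaa\mu'=x^\aaa\mu$ with $\supp(\aaa)\in\Delta_0\setminus B$. The first set of supports consists of the second together with the faces between $G$ and $G\cup H$. Thus we have an exact sequence
$$0\to x_GK[G\cup H]\to C''\to C\to0.$$
By hypothesis, $C/\Theta C$ is killed by $\mm$ and lies in degrees $j,\dots,d-1-j$. The kernel of $C''/\Theta C''\to C/\Theta C$ lies in degree $j$. Hence $\mm C''=\Theta C''$.

By \eqref{convert}, the $\eta$-polynomial of $\Delta'$ is $\eta(t)+t^j+t^{d-1-j}$. Comparing Hilbert series, we get $C'_i=C''_i$ for $i<d-1-j$, so $S_1C'_i\subset\Theta C'$ for these $i$. The same inclusion holds for $i\geq d-1-j$, because $C'/\Theta C'$ vanishes in degree $i+1$. Therefore $\mm C'=\Theta C'$.
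\end{proof}

\subsection{Pinching the Billera--Lee spheres}

Put $q=\lceil d/2\rceil$. Let $E=\{0\}$ if $d$ is even and $E=\emptyset$ if $d$ is odd. Let $\Lambda$ be the set of integer sequences $\lambda$ with $0\leq\lambda_1\leq\dots\leq\lambda_q$, ordered componentwise. We identify $\lambda$ with the monomial $\prod_{\lambda_i>0}y_{\lambda_i}$, so that $\deg\lambda$ is the number of non-zero entries. Define
$$F_\lambda=E\cup\bigcup_{i=1}^q\{\lambda_i+2i-1,\lambda_i+2i\},\qquad R_\lambda=\{\lambda_i+2i:\lambda_i>0\}.$$
These sets have the following properties.
\begin{itemize}
\item[(a)] If $R_\lambda\subset F_\kappa$, then $\kappa\geq\lambda$.
\item[(b)] If $F_\lambda\setminus R_\lambda\subset F_\kappa$, then $\kappa\leq\lambda$.
\item[(c)] If $v\in R_\lambda$, then $F_\lambda\setminus\{v\}\subset F_\kappa$ for some $\kappa<\lambda$.
\end{itemize}
Indeed, non-consecutive integers lie in different pairs of $F_\kappa$. So in (a) the element $\lambda_i+2i$ lies in one of the first $i$ pairs, and in (b) the element $\lambda_i+2i-1$ lies in the $i$th pair. For (c) with $v=\lambda_i+2i$, subtract $1$ from each $\lambda_k$ with $k\leq i$ and $\lambda_k=\lambda_i$.

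We use the following facts from \cite{BL,Ka}. For a finite non-empty down-set $O\subset\Lambda$, the complex $X(O)=\langle F_\lambda:\lambda\in O\rangle$ is a shellable $d$-ball. By (a) and (c), its restriction faces are the $R_\lambda$. Hence its interior faces are those containing some $F_\lambda\setminus R_\lambda$ with $\lambda\in O$. If all elements of $O$ have degree at most $d/2$, then the $g$-vector of the sphere $\partial X(O)$ counts them by degree.

Write $\kappa\prec\lambda$ if $\kappa_i<\lambda_i$ at the last index where they differ. Let $M(s,j)=\binom{s+j-1}{j}$, the number of $\lambda$ of degree $j$ with $\lambda_q\leq s$. Note that $M(s,j+1)=\sum_{i=1}^sM(i,j)$.

\begin{proof}[Proof of Theorem \ref{main3} in case {\rm(i)}]
Gluing on the boundary of a $d$-simplex along a ridge preserves the almost Gorenstein* property and adds $2t+t^2+\dots+t^d$ to $h(t)$ \cite[Lemma 3.5]{MM}. So we may assume $p_0=0$.

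Let $O$ consist of the first $\tg_j$ elements of each degree $j$ in the order $\prec$. By \eqref{ineq} and Macaulay's theorem, $O$ is closed under division, and hence is a down-set. The sphere $\partial X(O)$ has the required $\tg_j$, and all its $p_j$ are zero.

For each $j\geq1$ with $p_j>0$, let $s_0\geq0$ be minimal with $M(s_0,j+1)\geq\tg_{j+1}$, and let $s_1$ be maximal with $M(s_1,j)\leq\tg_j$. Then $O$ contains every $\lambda$ with $\deg\lambda\leq j$ and $\lambda_q\leq s_1$, and no $\lambda$ with $\deg\lambda=j+1$ and $\lambda_q>s_0$. Put
$$Q_j=\{\lambda:\deg\lambda=j+1,\ \lambda_{q-1}<\lambda_q\leq s_1,\ \lambda_q-s_0\in\{2,4,6,\dots\}\}.$$

We first show that $\#Q_j\geq p_j$. The number $\#Q_j$ is the sum of $M(s,j)$ over $s=s_0+1,s_0+3,\dots$ with $s<s_1$. Since $2M(s,j)\geq M(s-1,j)+M(s,j)$ and $\tg_{j+1}\geq\sum_{1\leq s<s_0}M(s,j)$, we get
$$\tg_{j+1}+2\#Q_j\geq\sum_{s=1}^{s_1-2}M(s,j)\geq M(s_1,j+1)-2\tg_j.$$
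Now $\tg_j^{\langle j\rangle}$ counts the monomials of degree $j+1$ whose divisors of degree $j$ all lie in $O$. These involve only $y_1,\dots,y_{s_1+1}$, and at most $\tg_j$ of them are divisible by $y_{s_1+1}$. Hence $\tg_j^{\langle j\rangle}\leq M(s_1,j+1)+\tg_j$, and assumption (i) gives $\#Q_j\geq p_j$.

Starting from $\partial X(O)$, we go through the indices $j$ in decreasing order. For each $j$ we go through the first $p_j$ elements $\lambda$ of $Q_j$ in the order $\prec$, and make a $j$-pinch with
$$F=F_\lambda,\qquad b=\lambda_q+2q,\qquad a=b-1,\qquad G=R_\lambda\setminus\{b\}.$$
By Lemma \ref{pinch}, it suffices to verify (P1)--(P3) at each step. Let $O'$ consist of $O$ and the elements treated before $\lambda$. By induction, the facets of the current complex $\Delta$ are the $d$-sets contained in an odd number of the $F_\kappa$ with $\kappa\in O'$.

(P1). We have $U=(F_\lambda\setminus R_\lambda)\cup\{b\}$. By (b), $U\subset F_\kappa$ forces $\kappa\leq\lambda$ and $\kappa_q=\lambda_q$. Every such $\kappa\neq\lambda$ is in $O'$: either it has degree at most $j$ and lies in $O$, or it precedes $\lambda$ in $Q_j$. Hence the facets containing $U$ are the same in $\Delta$ as in the sphere $\partial X(\{\kappa:\kappa<\lambda\})$. By (c), they include $F\setminus\{v\}$ for all $v\in G$. So $\lk_\Delta(U)$ is a homology sphere containing the sphere $\partial G$ of the same dimension, and the two are equal.

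(P2). Let $W=G\cup H$, the union of $E$ and the first $q-1$ pairs of $F_\lambda$. Choose a minimal $\kappa\leq\lambda$ with $W\subset F_\kappa$. By (c), $R_\kappa\subset W$. If $\deg\kappa=j+1$, then $R_\kappa$ consists of $j+1$ pairwise non-consecutive integers larger than $2(q-j-1)$. This is impossible, as the elements of $W$ in that range form $j$ pairs. So $\deg\kappa\leq j$, whence $\kappa\in O$ and $W\in X(O)$. Each set $F_\nu\setminus R_\nu$ contains $q$ pairwise non-consecutive positive integers, so none is contained in $W$. Thus $W$ lies in $\partial X(O)$, and no earlier pinch has removed it.

(P3). Let $\lambda^-\in\Lambda$ be obtained by subtracting $1$ from $\lambda_q$. Then $G\cup\{a\}=R_{\lambda^-}$ and $G\cup\{b\}=R_\lambda$. By (a), it is enough to show that no $\kappa\in O'$ satisfies $\kappa\geq\lambda^-$. Suppose that one does. Since $\lambda^-_q>s_0$, we have $\lambda^-\notin O$, and so $\kappa\notin O$. If $\kappa\in Q_i$ with $i>j$, then replacing its first non-zero entry by $0$ gives an element of $O$ which is still at least $\lambda^-$, a contradiction. So $\kappa\in Q_j$ and $\kappa\prec\lambda$. Then $\lambda_q-1\leq\kappa_q\leq\lambda_q$, and parity gives $\kappa_q=\lambda_q$. Hence $\kappa\geq\lambda$, contradicting $\kappa\prec\lambda$.
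\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Theorem \ref{main2}, the cone contains all the $h$-vectors. Its apex comes from the boundary of a simplex. It remains to see that each extreme ray is a limit of directions of $h$-vectors, and for this we use Theorem \ref{main3}(i). For the ray of $\tg_j$, take $\tg_i=M(s,i)$ for $i\leq j$, set the other coordinates to zero, and let $s\to\infty$. For the ray of $p_j$ with $j\geq1$, take in addition
$$p_j=\big\lfloor\big(M(s,j+1)-3M(s,j)\big)/2\big\rfloor.$$
The coordinate $p_0$ is unrestricted.

(ii) Put $b_j=\tg_j+2(p_0+\dots+p_{j-1})$ for $1\leq j\leq q$. Then $b_1=h_1-1=n-d-1$. Since $b\mapsto b^{\langle j\rangle}$ is strictly increasing, \eqref{ineq} gives $b_{j+1}\leq b_j^{\langle j\rangle}$. By \eqref{convert} and \eqref{ulrich},
$$\type(\Delta)-1=2(p_0+\dots+p_{q-1})\leq b_q\leq M(n-d-1,q),$$
which is the stated bound. For $d\geq3$, the complexes used above for the ray of $p_{q-1}$, with $s=n-d-1$, attain it asymptotically. For $d=2$, take $\tg_1\in\{0,1\}$ and $p_0=\lfloor(n-3)/2\rfloor$.
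\end{proof}

\subsection{Almost Gorenstein* complexes of dimension $\leq3$}

When $d\leq4$ only $1$-pinches occur, and a more careful choice of them removes the error term. For $d=3$ and $h_3=1$, the case of equality in \eqref{ineq} corresponds to the Hamiltonian $2$-cycles over $\FF_2$ constructed in \cite{MNRR}.

\begin{proof}[Proof of Theorem \ref{main3} in case {\rm(ii)}]
The case $d=2$ falls under (i), so let $d\in\{3,4\}$. As before we may assume $p_0=0$. Put $s=\tg_1$. The elements $\lambda$ with $\deg\lambda\leq1$ and $\lambda_2\leq s$ give a ball $X_0$ with facets $E\cup\{1,2,i,i+1\}$, where $3\leq i\leq s+3$. Its missing edges, which we call {\em gaps}, are the $\binom{s+1}2$ pairs $\{x,v\}$ with $3\leq x\leq v-2$ and $v\leq s+4$. The gap $\{x,v\}$ is $R_\lambda$ for the set $F_\lambda=E\cup\{x-1,x,v-1,v\}$.

For each $v\equiv s\pmod2$ with $5\leq v\leq s+4$, let {\em block $v$} be the list of the {\em couples} $\{x,v-1\},\{x,v\}$ for $x=3,\dots,v-3$, followed by the {\em single} gap $\{v-2,v\}$. List all gaps block by block, with $v$ increasing. Each initial segment of this list, together with $X_0$, corresponds to a down-set of $\Lambda$.

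Add to $X_0$ the sets $F_\lambda$ of the first $\tg_2$ gaps. If the last of these gaps is the first member of a couple, say in block $w$, use $E\cup\{1,w-2,w-1,w\}$ in place of the last set. This facet is attached along two boundary facets, and its restriction face is the single $\{w-2,w\}$. In either case we obtain a shellable ball $X$ whose boundary has the required $\tg_j$. The only interior faces of $X$ with at most $d-1$ elements are the sets $E\cup\{x-1,v-1\}$, for the gaps $\{x,v\}$ whose $F_\lambda$ was added, and possibly $E\cup\{1,w-1\}$.

The remaining gaps form whole couples and the singles of consecutive blocks. Starting from $\partial X$, we make a $1$-pinch for each remaining couple, in the order of the list, with
$$F=E\cup\{x-1,x,v-1,v\},\quad G=\{x\},\quad\{a,b\}=\{v-1,v\}.$$
We then group the remaining singles into consecutive pairs $\{v-4,v-2\},\{v-2,v\}$, and for each pair make a $1$-pinch with
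$$F=E\cup\{v-5,v-4,v-2,v\},\quad G=\{v-2\},\quad\{a,b\}=\{v-4,v\}.$$

A $1$-pinch creates only the two edges $G\cup\{a\}$ and $G\cup\{b\}$, so (P3) always holds. For (P1), the set $F\setminus G$ must be a facet of the current complex. It lies in exactly one of the $(d+1)$-sets used earlier, namely $E\cup\{x-2,x-1,v-1,v\}$ in the first case and $E\cup\{v-5,v-4,v-1,v\}$ in the second. Here we use that, in the second case, no gap of block $v$ or of a later block was added to $X$.

For (P2), note that a $1$-pinch removes no ridge. In the first case $G\cup H=E\cup\{x-1,x\}$ lies in $X_0$. In the second case $G\cup H=E\cup\{v-5,v-2\}$ lies in the set $E\cup\{v-6,v-5,v-3,v-2\}$, which has been used. Neither is among the interior faces listed above, since the gap $\{v-4,v-1\}$ belongs to block $v$. So (P2) holds.

At most one gap is left over. Thus the sequence contains $\lfloor(\binom{s+1}2-\tg_2)/2\rfloor$ pinches, which is at least $p_1$ by \eqref{ineq}. We stop after $p_1$ of them and apply Lemma \ref{pinch}.
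\end{proof}

\subsection{Questions and examples}

We end with three examples and the two questions left open above.

\begin{example}
In characteristic $2$, an integer vector $(1,h_1,h_2,h_3,h_4)$ is the $h$-vector of a $3$-dimensional almost Gorenstein* complex if and only if
\begin{gather*}
h_4\geq1,\qquad h_3+h_4\geq h_1+1\geq2h_4,\qquad h_1+h_2+1\geq2h_3+h_4,\\
h_2-h_1+h_4-1\leq\binom{h_1-2h_4+2}{2}.
\end{gather*}
For instance, $(1,4,5,5,1)$ does not occur, although it satisfies Macaulay's conditions and the inequalities of \cite{MM}.
\end{example}

\begin{example}\label{ex1}
Take $d=8$, $\tg=(1,7,1,1,1)$ and $(p_0,\dots,p_3)=(0,2,0,0)$. Theorem \ref{main3} gives an almost Gorenstein* complex with the non-unimodal $h$-vector
$$(1,8,13,12,13,12,11,10,1).$$
So Proposition \ref{lefschetz} fails with $K[\Delta]$ in place of $\omega$.
\end{example}

\begin{example}
Add one missing triangle to the six-vertex projective plane. In characteristic different from $2$, the result is uniformly CM with $h$-vector $(1,3,6,1)$, and hence is almost Gorenstein* by \cite[Proposition 3.9]{MM}. Here $p_1=3/2$. Thus the integrality in Theorem \ref{main2} needs characteristic $2$.
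\end{example}

\begin{question}
Do the inequalities $\tg_j\geq0$ and \eqref{ineq} hold in every characteristic?
\end{question}

\begin{question}
For $d\geq5$, are the conditions of Theorem \ref{main2} sufficient without an error term?
\end{question}

\end{document}
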